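\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\usepackage{a4}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\EE{{\mathbb E}}
\newcommand\FF{{\mathcal F}}
\newcommand\cS{{\mathcal S}}
\newcommand\cC{{\mathcal C}}
\newcommand\e{{\mathbf e}}
\newcommand\one{{\mathbf 1}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\KL}{KL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{An upper bound theorem for $0/1$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$0/1$-polytope} is the convex hull of some vertices of the unit cube. For all $d<n\le 2^d$ we determine, up to a factor exponential in~$d$, the maximal number of facets of a $d$-dimensional $0/1$-polytope with at most $n$ vertices. It is $(\Theta(n/d))^{d/2}$ for $n\le d^2$, as for cyclic polytopes, and $(\Theta(d\log(en/d^2)))^{d/2}$ for $n\ge d^2$. For $n=d^{1+o(1)}$ we construct $0/1$-polytopes that attain McMullen's bound up to a factor $e^{o(d)}$.
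\end{abstract}
\maketitle

\section{Introduction}

This paper is about the number $f(d,n)$, the maximal number of facets of a $d$-dimensional $0/1$-polytope with at most $n$ vertices (see \cite{Z01} for an introduction to these polytopes). For arbitrary polytopes the corresponding problem is solved by McMullen's Upper Bound Theorem \cite{McM}: the cyclic polytope $\cC_d(n)$ is extremal.

For $0/1$-polytopes most work has concerned the unrestricted maximum $f(d,2^d)$. Kortenkamp et al.\ \cite{KRSZ} gave an exponential lower bound, and Fleiner, Kaibel \& Rote \cite{FKR} proved the upper bound $O((d-2)!)$. B\'ar\'any \& P\'or \cite{BP} obtained superexponential lower bounds from random polytopes. These were improved by Gatzouras et al.\ \cite{GGM} and then by Friedland \cite{Fri}, who reached $(cd)^{d/2}$. Recently Castillo \& Ferroni \cite{CF} constructed $0/1$-polytopes with $(d-\lceil 2\log_2d\rceil-1)!$ facets.

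The polytopes behind these superexponential records have superpolynomially many vertices. At the other end, Tran \& Ziegler \cite{TZ} showed that edge polytopes, which have $O(d^2)$ vertices, have at most $2^d+d$ facets, and they contrasted this with general $0/1$-polytopes. This raises the question of how the number of facets of a $0/1$-polytope is limited by its number of vertices. When $n$ is polynomial in $d$, we know of no earlier lower bound on $f(d,n)$ beyond $(\log d)^{O(d)}$.

We answer the question for all $n$. With absolute implied constants,
\[
f(d,n)=\begin{cases}
\bigl(\Theta(n/d)\bigr)^{d/2}&\text{for } d< n\le d^2,\\[2pt]
\bigl(\Theta\bigl(d\log(en/d^2)\bigr)\bigr)^{d/2}&\text{for } d^2\le n\le 2^d
\end{cases}
\]
(see Theorem~\ref{thm:main}). The same formula holds for the faces of each dimension $j\ge\lfloor d/2\rfloor-1$, and for the total number of faces. Three features stand out:
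\begin{compactenum}[(1)]
\item up to $n=d^2$, some $0/1$-polytopes have as many facets as cyclic polytopes, within a factor $e^{O(d)}$;
\item at $n=d^2$ there is a transition, after which $f(d,n)^{2/d}$ grows only logarithmically in~$n$;
\item for $n=d^{1+o(1)}$ the factor in (1) improves to $e^{o(d)}$ (Theorem~\ref{thm:sharp}).
\end{compactenum}
For instance, as many vertices as an edge polytope may have are enough for $(cd)^{d/2}$ facets, and $f(d,2d)=(\sqrt{27}/2+o(1))^d$.

We comment on the methods and their sources. The upper bound rests on the fact that different simplices of equal dimension in a triangulation have different vertex sums. Counting distinct sums is the classical argument of Erd\H os \& R\'enyi \cite{ER} for coin weighing. Bounding the volume of a convex hull by its Gaussian width is also classical (cf.\ \cite{CP,Pis}). We combine the two by an entropy argument, which is what locates the transition at~$d^2$.

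The lower bound imitates a sum of polygons, a standard example of a polytope with many facets. A $0/1$-polygon has at most four vertices, so this cannot be done literally. Instead we use the M\"obius inversion device of Lindstr\"om's coin weighing schemes \cite{Lin65,Lin71}; see also Cantor \& Mills \cite{CM}. It lets $m$ binary coordinates simulate $m$ integer coordinates of size about $\sqrt m$, up to error terms that are triangular. The errors are overridden by heights on different scales. From Castillo \& Ferroni \cite{CF} we take two ideas: storing heights in a few extra binary coordinates, and using chains of subsets to gain factorials.

The paper is organized as follows. Section~\ref{sec:prelim} collects notation and standard tools. Section~\ref{sec:upper} proves the upper bound. In Section~\ref{sec:transfer} we show how to assemble small lattice configurations into one $0/1$-polytope so that their numbers of cells multiply. In Section~\ref{sec:lower} we choose the configurations and deduce the two theorems. The appendix proves a lemma on Boolean lattices, which keeps the construction tight near $n=d^2$.

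\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $\one_X$ for the characteristic vector of a set $X$. The Euclidean norm is $|\cdot|$, and $\log$ is the natural logarithm. The letters $c,C$ denote positive absolute constants that may change from line to line. A polytope $P$ has $f_j(P)$ faces of dimension~$j$. A \emph{simplex facet} is a facet that is a simplex.

\begin{definition}
For $d\ge2$ and $d<n\le 2^d$, let $f_j(d,n)$ be the maximum of $f_j(P)$ over all $d$-dimensional $0/1$-polytopes $P\subseteq\RR^d$ with at most $n$ vertices. Thus $f(d,n)=f_{d-1}(d,n)$. Put
\[
\varphi(d,n):=\begin{cases} n/d&\text{if }n\le d^2,\\ d\log(en/d^2)&\text{if }n\ge d^2.\end{cases}
\]
\end{definition}

The function $\varphi(d,n)$ increases with $n$, and $1\le\varphi(d,n)\le n/d$.

\begin{example}\label{ex:pyramid}
If $P\subseteq\RR^d$ is a $0/1$-polytope, then so is the pyramid with base $P\times\{0\}$ and apex $\e_{d+1}$. Its dimension and its number of vertices are larger by one, and it has at least as many simplex facets as $P$.
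\end{example}

We use three standard results. First, the Upper Bound Theorem \cite{McM} gives
\begin{equation}\label{eq:ubt}
f(d,n)\le f_{d-1}(\cC_d(n))\le 2\binom{n-d+\lfloor d/2\rfloor}{\lfloor d/2\rfloor}.
\end{equation}
Second, pulling the vertices of a $d$-polytope yields a triangulation of its boundary, without new vertices, that is isomorphic to the boundary complex of a simplicial $d$-polytope (see \cite{LS}). Third, let $g$ be a standard Gaussian vector in $\RR^d$, let $\mathbb B$ be the unit ball, and put $\omega(K):=\EE\max_{x\in K}\ip gx$. Urysohn's inequality (see \cite[Chap.~1]{Pis}) says that every compact convex set $K$ satisfies
\begin{equation}\label{eq:urysohn}
\vol(K)\le\vol(\mathbb B)\bigl(\omega(K)/\omega(\mathbb B)\bigr)^d .
\end{equation}
Here $\vol(\mathbb B)\le(2\pi e/d)^{d/2}$ and $\omega(\mathbb B)\ge\sqrt{d/2}$. The functional $\omega$ is translation invariant and additive under Minkowski sums.

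The next observation will be used for both bounds.

\begin{lemma}[cf.\ Seidel \cite{Sei}]\label{lem:seidel}
If a $d$-polytope $P$ has $\sigma$ simplex facets, then $f_j(P)\ge\sigma/2$ for $\lfloor d/2\rfloor-1\le j\le d-1$.
\end{lemma}

\begin{proof}
Put $i=d-1-j\le\lceil d/2\rceil$, and orient the edges of a polar polytope by a generic linear function. Simplex facets correspond to vertices of degree $d$. Such a vertex has $i$ edges that all point up or all point down. They span an $i$-face, of which the vertex is the bottom or the top. Each $i$-face has only one bottom and one top.
\end{proof}

\section{Faces and sums of vertices}\label{sec:upper}

The sum of $d/2$ independent random vertices usually lies in a ball that contains only $(Cd)^{d/2}$ lattice points. The following lemma extends this to a family of sets, with a loss that depends on how sparse the family is.

\begin{lemma}\label{lem:sums}
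Let $V\subseteq\{0,1\}^d$ have $n$ elements, let $1\le k\le d$, and let $\FF$ be a non-empty family of $k$-subsets of $V$ with pairwise different sums. Then
\[
|\FF|\le 2\bigl(16\pi e(d+\Delta)\bigr)^{d/2},\qquad\text{where }\ \Delta:=\log\frac{n^k}{k!\,|\FF|}.
\]
\end{lemma}

\begin{proof}
For a probability measure $\nu$ on $V$ put $\KL(\nu)=\sum_v\nu(v)\log(n\nu(v))$. This is a non-negative convex function of $\nu$. Hence the set $K$ of the means of all $\nu$ with $\KL(\nu)\le 4\Delta/k$ is compact and convex.

Let $(v_1,\dots,v_k)$ be a uniformly random ordering of a uniformly random member of $\FF$. Let $\nu_i$ be the conditional law of $v_i$ given $v_1,\dots,v_{i-1}$, and let $\mu_i$ be its mean. The chain rule for entropy and the orthogonality of martingale differences give
\[
\EE\sum_{i=1}^k\KL(\nu_i)=\Delta,\qquad \EE\Bigl|\sum_{i=1}^k(v_i-\mu_i)\Bigr|^2\le\frac{kd}4 .
\]
By Markov's inequality, with probability at least $\frac12$ we have both $\sum\KL(\nu_i)\le4\Delta$ and $|\sum(v_i-\mu_i)|\le d$. In that event $\frac1k\sum\mu_i\in K$ by convexity, so $\sum v_i\in kK+d\,\mathbb B$. Now $\sum v_i$ is uniformly distributed on $|\FF|$ lattice points. Placing unit cubes around those that lie in $kK+d\,\mathbb B$, we get
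\begin{equation}\label{eq:half}
|\FF|/2\le\vol(kK+2d\,\mathbb B).
\end{equation}

It remains to bound $\omega(K)$. Let $o$ be the center of the cube, so that $|v-o|^2=d/4$ for $v\in V$. If $\nu$ has mean $\mu$, then Jensen's inequality gives, for $s>0$,
\[
s\ip g{\mu-o}\le\KL(\nu)+\log\Bigl(\frac1n\sum_{v\in V}e^{s\ip g{v-o}}\Bigr).
\]
By concavity of the logarithm, the last term has expectation at most $s^2d/8$. Thus $\omega(K)\le 4\Delta/(ks)+sd/8$. Optimizing over $s$ yields $\omega(kK)\le\sqrt{2kd\Delta}\le d\sqrt{2\Delta}$. By \eqref{eq:urysohn},
\[
\vol(kK+2d\,\mathbb B)\le\Bigl(\frac{2\pi e}d\Bigr)^{d/2}\bigl(2d+2\sqrt{d\Delta}\bigr)^d\le\bigl(16\pi e(d+\Delta)\bigr)^{d/2}.
\]
Together with \eqref{eq:half} this proves the lemma.
\end{proof}

Since $\FF$ appears on both sides, the lemma improves itself when $\FF$ is large.

\begin{proposition}\label{prop:upper}
A $d$-dimensional $0/1$-polytope with at most $n$ vertices has at most $(C\varphi(d,n))^{d/2}$ faces.
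\end{proposition}

\begin{proof}
As $\varphi$ is monotone, we may assume that the polytope $P$ has exactly $n$ vertices. Take a pulling triangulation of $\partial P$. Put $k=\lfloor d/2\rfloor$, and let $\FF$ consist of the vertex sets of the $(k-1)$-simplices of the triangulation. By Lemma~\ref{lem:seidel} there are at most $2|\FF|$ maximal simplices, and hence at most $2^{d+1}|\FF|$ simplices in all. Every proper face of $P$ contains a simplex of its own dimension, and different faces give different simplices. So it suffices to bound $|\FF|$.

We have
\[
|\FF|\le n^k/k!\le(en/k)^k\le(2en/d)^{d/2},
\]
which settles the case $n\le d^2$. Let $n\ge d^2$. We may assume $|\FF|\ge d^{d/2}$, since $\varphi(d,n)\ge d$. Then
\[
\Delta=\log\frac{n^k}{k!\,|\FF|}\le\frac d2\log\frac{2en}{d^2}\le\varphi(d,n).
\]
Different simplices have disjoint relative interiors, and therefore different barycenters. So Lemma~\ref{lem:sums} applies, and $|\FF|\le2(32\pi e\,\varphi(d,n))^{d/2}$.
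\end{proof}

\section{Lattice configurations in the cube}\label{sec:transfer}

Our building blocks are vector configurations with heights. We count those cells of the associated regular subdivision that survive a perturbation of the heights.

\begin{definition}\label{def:stable}
A \emph{configuration} is a finite set $W\subseteq\ZZ^s\setminus\{0\}$ together with a function $h:W\to\RR$. Let $R\ge\max\{1,\|h\|_\infty\}$. A linear basis $B\subseteq W$ of $\RR^s$ is \emph{$R$-stable} if the following holds for every $\varepsilon:W\to[-1/R,1/R]$. The solution $\alpha\in\RR^s$ of
\[
\ip w\alpha=h(w)+\varepsilon(w)\qquad(w\in B)
\]
satisfies $\|\alpha\|_\infty\le R$, and $\ip w\alpha<h(w)+\varepsilon(w)$ for all $w\in W\setminus B$.
\end{definition}

An $R$-stable basis is also $R'$-stable for every $R'\ge R$.

The next lemma provides the simulated integer coordinates. For a single basis, part~(i) is Lindstr\"om's construction. The ranges $T_S$ typically differ from $\sqrt m$ by a factor $2^{\pm\Theta(\sqrt{\log m})}$. We therefore use two bases, matched so that these deviations cancel in the products $T_ST'_S$.

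\begin{lemma}\label{lem:bases}
For every $m\ge1$ there are an $m$-element set $\cS$, a level function $\lambda:\cS\to[L]$ with $L\le C\sqrt m$, two bases $(g_S)_{S\in\cS}$ and $(g'_S)_{S\in\cS}$ of $\RR^m$, and integers $T_S,T'_S\in[m]$ with the following properties.
\begin{compactenum}[\rm(i)]
\item For every $S\in\cS$ and $u\in\{0,\dots,T_S\}$ there is a vector $x_{S,u}\in\{0,1\}^m$ of the form
\[
x_{S,u}=u\,g_S+\sum_{\lambda(U)<\lambda(S)}c_U\,g_U,\qquad \sum_U|c_U|\le m^2 .
\]
Likewise there are vectors $x'_{S,u}$ for the basis $(g'_S)$ and $u\in\{0,\dots,T'_S\}$.
\item $\prod_{S\in\cS}\min\{1,T_ST'_S/m\}\ge c^m$.
\item All but $O(m/\log(2m))$ elements $S$ satisfy $\min\{T_S,T'_S\}\ge m^{1/4}$.
\end{compactenum}
\end{lemma}

\begin{proof}
Write $m$ as a sum of distinct powers $2^k$. Let $\cS$ be the disjoint union of the corresponding Boolean lattices $2^{[k]}$, and identify $\RR^m$ with the direct sum of the spaces of real functions on them. On each lattice take the level function $\lambda$ and the involution $\iota$ of Lemma~\ref{lem:pairing} in the appendix. For $S\subseteq[k]$ let $g_S$ be the indicator function of $\{X\subseteq[k]:X\supseteq S\}$. These functions form a basis. Put
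\[
T_S=\lceil2^{|S|-1}\rceil,\qquad g'_S=g_{\iota S},\qquad T'_S=T_{\iota S}.
\]

(i) Exactly $T_S$ sets $U\subseteq S$ have $|S\setminus U|$ even. Choose $u$ of them, and let $x_{S,u}(X)=1$ if $X\cap S$ is a chosen set, and $x_{S,u}(X)=0$ otherwise. By M\"obius inversion,
\[
x_{S,u}=\sum_{U\subseteq S}c_Ug_U,\qquad c_U=\sum_{X\subseteq U}(-1)^{|U\setminus X|}x_{S,u}(X).
\]
Hence $c_S=u$ and $\sum|c_U|\le3^k\le m^2$. Proper subsets of $S$ have smaller level than $S$. Since $\iota$ preserves levels, we can take $x'_{S,u}=x_{\iota S,u}$.

(ii) For $S\subseteq[k]$ we have $T_ST'_S\ge2^{|S|+|\iota S|-2}$. Thus
\[
-\log_2\min\{1,T_ST'_S/m\}\le\log_2(m/2^k)+2+\bigl||S|+|\iota S|-k\bigr| .
\]
Summed over $\cS$, the first term contributes at most $m\sum_{i\ge0}(i+1)2^{-i}=4m$. The last term contributes $O(m)$ by Lemma~\ref{lem:pairing}.

(iii) The lattices with $2^k<m^{4/5}$ have fewer than $2m^{4/5}$ elements in total. In the other lattices, $|S|\ge\frac5{16}k+1$ implies $T_S\ge m^{1/4}$. By Chebyshev's inequality the former condition fails only for a fraction $O(1/(k+1))$ of the sets. The same bound holds for $T'_S$, as $\iota$ is a bijection.
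\end{proof}

We can now put $m$ configurations of dimension $2r$ into a cube whose dimension is only slightly larger than $2rm$.

\begin{proposition}\label{prop:transfer}
There is an absolute constant $C_1$ with the following property. Let $r,m\ge1$ and $R\ge2rm$ be integers, and take the data of Lemma~\ref{lem:bases}. For each $S\in\cS$ let $(W_S,h_S)$ be a configuration with
\[
W_S\subseteq\{0,\dots,T_S\}^r\times\{0,\dots,T'_S\}^r,\qquad \|h_S\|_\infty\le R,
\]
that has at least $\sigma_S\ge1$ bases which are $R$-stable. Then for every $d\ge2rm+C_1\sqrt m\log R$ there is a $d$-dimensional $0/1$-polytope with
\[
d+1+\sum_{S\in\cS}(|W_S|-2r)\ \text{ vertices and at least }\ \prod_{S\in\cS}\sigma_S\ \text{ simplex facets.}
\]
\end{proposition}

\begin{proof}
We treat the sets $W_S$ as disjoint and write $h$ for all the height functions.

\smallskip\noindent
\emph{Step 1: The main coordinates.}
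Put $D=2rm$. For $w=(u_1,\dots,u_r,v_1,\dots,v_r)\in W_S$ let
\[
\widehat w=(x_{S,u_1},\dots,x_{S,u_r},x'_{S,v_1},\dots,x'_{S,v_r})\in\{0,1\}^D .
\]
Expanding $\widehat w$ in the bases of Lemma~\ref{lem:bases}, we recover $S$ and $w$ from the terms of highest level. So the vectors $\widehat w$ are distinct and non-zero. For $a=(a_1,\dots,a_r,a'_1,\dots,a'_r)\in(\RR^m)^{2r}$ put
\[
\alpha_S=\bigl(\ip{a_1}{g_S},\dots,\ip{a_r}{g_S},\ip{a'_1}{g'_S},\dots,\ip{a'_r}{g'_S}\bigr)\in\RR^{2r}.
\]
The map $a\mapsto(\alpha_S)_{S\in\cS}$ is a linear isomorphism. By Lemma~\ref{lem:bases}(i), for $w\in W_S$ we have
\begin{equation}\label{eq:triangular}
\ip{\widehat w}a=\ip w{\alpha_S}+J_w,\qquad |J_w|\le2rm^2\max_{\lambda(U)<\lambda(S)}\|\alpha_U\|_\infty ,
\end{equation}
where $J_w$ is a linear form in the $\alpha_U$ with $\lambda(U)<\lambda(S)$.

\smallskip\noindent
\emph{Step 2: The heights.}
Put $Q=R^4$, and $H_w=\lfloor Q^{\lambda(S)}h(w)\rfloor$ for $w\in W_S$. Choose an $R$-stable basis $B_S\subseteq W_S$ for every $S$. By \eqref{eq:triangular} the $D$ vectors $\widehat w$ with $w\in\bigcup B_S$ form a block triangular system with invertible diagonal blocks. So they are linearly independent, and there is a unique $a\in\RR^D$ with $\ip{\widehat w}a=H_w$ for all of them.

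We claim that for every $S$,
\begin{equation}\label{eq:claim}
\|\alpha_S\|_\infty\le RQ^{\lambda(S)}\qquad\text{and}\qquad\ip{\widehat w}a<H_w\quad\text{for }w\in W_S\setminus B_S .
\end{equation}
We use induction on $l=\lambda(S)$. For $w\in W_S$ put $\varepsilon(w)=Q^{-l}(H_w-J_w)-h(w)$. By \eqref{eq:triangular} and the induction hypothesis,
\[
|\varepsilon(w)|\le\frac{1+2rm^2RQ^{l-1}}{Q^l}\le\frac{1+R^3/2}{Q}\le\frac1R .
\]
Moreover,
\[
\ip{\widehat w}a-H_w=Q^l\bigl(\ip w{Q^{-l}\alpha_S}-h(w)-\varepsilon(w)\bigr).
\]
Thus $Q^{-l}\alpha_S$ is the solution considered in Definition~\ref{def:stable}, and \eqref{eq:claim} follows from the stability of $B_S$.

\smallskip\noindent
\emph{Step 3: The extra coordinates.}
Let $\ell$ be minimal with $2^\ell>R^{4L+1}$. Then $|H_w|<2^\ell$ for all $w$, and $2\ell+1\le C_1\sqrt m\log R$ for a suitable $C_1$. Denote the unit vectors of $\RR^{2\ell+1}$ by $\e_*$ and $\e_i^+,\e_i^-$ for $0\le i<\ell$. Put
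\[
b=\e_*+\sum_{i=0}^{\ell-1}2^i(\e_i^+-\e_i^-).
\]
Let $Y$ consist of the $2\ell$ vectors
\[
\e_i^++\e_i^-\qquad\text{and}\qquad\e_*+\e_0^++\dots+\e_{i-1}^++\e_i^-\qquad(0\le i<\ell).
\]
They are orthogonal to $b$. A vector orthogonal to $Y$ is determined recursively by its $\e_*$-coordinate, so $Y$ is a basis of $b^\perp$. By binary expansion, for each $w$ there is $y_w\in\{0,1\}^{2\ell+1}$ with $\ip{y_w}b=-H_w$.

\smallskip\noindent
\emph{Step 4: The polytope.}
Let $P\subseteq\RR^D\times\RR^{2\ell+1}$ be the convex hull of the $0/1$-points
\[
(0,0),\qquad(0,\e_0^-),\qquad(0,y)\ \ (y\in Y),\qquad(\widehat w,y_w)\ \ \bigl(w\in\textstyle\bigcup W_S\bigr).
\]
This polytope does not depend on the choice of the bases $B_S$. For any such choice, \eqref{eq:claim} shows that the linear function given by $(a,b)$ is non-positive on $P$. The vertices on which it vanishes are the origin, the points $(0,y)$ with $y\in Y$, and the points $(\widehat w,y_w)$ with $w\in\bigcup B_S$. Apart from the origin these are $D+2\ell$ linearly independent vectors. The function is negative at $(0,\e_0^-)$. Hence $P$ has dimension $D+2\ell+1$, and we have found a simplex facet. Different choices of bases give different facets.

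Finally, $P$ has $2\ell+2+\sum|W_S|=\dim P+1+\sum(|W_S|-2r)$ vertices. Repeated pyramids (Example~\ref{ex:pyramid}) raise the dimension to $d$.
\end{proof}

\section{$0/1$-polytopes with many facets}\label{sec:lower}

Our first configuration combines a polygon with two chains of subsets. The polygon is responsible for the range $n\le d^2$, and the chains supply the logarithmic factor beyond it.

\begin{lemma}\label{lem:block}
Let $r,m\ge1$, let $T,T'\in[m]$, let $1\le N\le\lceil TT'/2\rceil$, and put $R=10(2rm)^6$. There is a configuration in $\{0,\dots,T\}^r\times\{0,\dots,T'\}^r$ with at most $2\cdot4^rN$ vectors, with $\|h\|_\infty\le R$, and with at least $(r!)^2N^r$ bases that are $R$-stable.
\end{lemma}

\begin{proof}
The sum of $p^{-2}$ over all primes is less than $\frac12$. So more than half of the pairs in $[T]\times[T']$ are coprime. Take $N$ of them together with $(1,0)$, and list these vectors by increasing slope as $z_j=(u_j,v_j)$ for $0\le j\le N$. Put $Z=2m$ and $\eta=1/R$. Then $1\le|z_j|\le Z$ and $\eta\le Z^{-6}/10$.

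\smallskip\noindent
\emph{Step 1: The polygon.}
Let $j\in[N]$, and let $p\in\RR^2$ satisfy $\bigl|\ip{z_t}p-|z_t|\bigr|\le\eta$ for $t\in\{j-1,j\}$. We claim that
\begin{equation}\label{eq:polygon}
|p|\le2\qquad\text{and}\qquad\ip{z_t}p<|z_t|-\eta\quad\text{for }t\notin\{j-1,j\}.
\end{equation}
Let $\theta\le\pi/2$ be the angle between $z_{j-1}$ and $z_j$. Let $p^\circ$ be the vector of length $1/\cos(\theta/2)\le\sqrt2$ on their bisector, so that $\ip{z_t}{p^\circ}=|z_t|$ for $t\in\{j-1,j\}$. Any two of the vectors $z_t$ have a non-zero integer determinant, so they form an angle of at least $Z^{-2}$. Hence each of the other $z_t$ forms an angle $\theta/2+\delta$ with $p^\circ$, where $Z^{-2}\le\delta\le\pi/2$. This gives
\[
\ip{z_t}{p^\circ}\le|z_t|\cos\delta\le|z_t|-Z^{-4}/3 .
\]
By Cramer's rule, $|p-p^\circ|\le2Z\eta$. Since $2Z^2\eta+\eta<Z^{-4}/3$, we obtain \eqref{eq:polygon}.

\smallskip\noindent
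\emph{Step 2: The configuration.}
For $i\in[r]$, $0\le j\le N$, and $i$-element sets $X,Y\subseteq[r]$, take the vector
\[
w(j,X,Y)=(u_j\one_X,\,v_j\one_Y)\qquad\text{with height}\quad|z_j|-5i^2(u_j+v_j).
\]
The vector determines $j$, $X$ and $i$, and it also determines $Y$ unless $j=0$. So the heights are well defined. They are at most $R$ in absolute value, and there are at most $4^r(N+1)$ vectors.

Choose maximal chains $X_1\subset\dots\subset X_r$ and $Y_1\subset\dots\subset Y_r$ of non-empty subsets of $[r]$, and indices $j_1,\dots,j_r\in[N]$. Let
\[
B=\bigl\{w(j,X_i,Y_i): i\in[r],\ j\in\{j_i-1,j_i\}\bigr\}.
\]
These $(r!)^2N^r$ choices give different sets $B$. We show that each of them is an $R$-stable basis.

\smallskip\noindent
\emph{Step 3: Stability.}
For $\alpha=(\beta,\gamma)\in\RR^r\times\RR^r$ put
\[
p_i=\bigl(\ip{\one_{X_i}}\beta+5i^2,\ \ip{\one_{Y_i}}\gamma+5i^2\bigr).
\]
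The map $\alpha\mapsto(p_1,\dots,p_r)$ is an affine bijection. In these coordinates the equations of Definition~\ref{def:stable} read
\[
\ip{z_j}{p_i}=|z_j|+\varepsilon(w(j,X_i,Y_i))\qquad\text{for }i\in[r],\ j\in\{j_i-1,j_i\}.
\]
They have a unique solution, so $B$ is a basis. Moreover, \eqref{eq:polygon} applies to each $p_i$.

As $|p_i|\le2$, the entry of $\beta$ indexed by the element of $X_i\setminus X_{i-1}$ is within $4$ of $-5(2i-1)$; here $X_0=\emptyset$. These entries therefore decrease by at least $2$ at each step. Consequently $\ip{\one_X}\beta\le\ip{\one_{X_i}}\beta-2$ for every $i$-element set $X\ne X_i$. The same holds for $\gamma$, and $\|\alpha\|_\infty\le10r\le R$.

Now let $w=w(j,X,Y)\notin B$ with $|X|=|Y|=i$, and put $w^*=w(j,X_i,Y_i)$. Then $h(w)=h(w^*)$ and $\ip w\alpha\le\ip{w^*}\alpha$. If $j\notin\{j_i-1,j_i\}$, then $\ip{w^*}\alpha<h(w)-\eta$ by \eqref{eq:polygon}. Otherwise $w^*\in B$ and $w\ne w^*$, so
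\[
\ip w\alpha\le\ip{w^*}\alpha-2\le h(w)+\eta-2<h(w)-\eta .
\]
In both cases $\ip w\alpha<h(w)+\varepsilon(w)$.
\end{proof}

\begin{proposition}\label{prop:lower}
For $d\ge2$ and $d<n\le2^d$ there is a $d$-dimensional $0/1$-polytope with at most $n$ vertices and at least $(c\varphi(d,n))^{d/2}$ simplex facets.
\end{proposition}

\begin{proof}
Write $\varphi=\varphi(d,n)$. If $d$ is bounded or $n<8d$, then $\varphi$ is bounded and a simplex will do. So let $d$ be large and $n\ge8d$. Put $d'=d-\lceil C_2\sqrt d\log d\rceil$, where the constant $C_2$ is so large that $C_1\sqrt d\log(10d^6)\le d-d'$.

Let $r,m,M$ be positive integers with $2rm\le d'$ and $M\le m$. For each $S\in\cS$ apply Lemma~\ref{lem:block} with $T=T_S$, $T'=T'_S$ and
\[
N=N_S:=\min\{M,\lceil T_ST'_S/2\rceil\}\ge\tfrac M2\min\{1,T_ST'_S/m\}.
\]
Lemma~\ref{lem:bases}(ii) gives $\prod N_S\ge(cM)^m$. By Proposition~\ref{prop:transfer} we obtain a $d$-dimensional $0/1$-polytope with at most $d+1+2\cdot4^rmM$ vertices and at least
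\[
(r!)^{2m}\prod_SN_S^{\,r}\ge(cr^2M)^{rm}
\]
simplex facets. We will choose the parameters so that
\begin{equation}\label{eq:parameters}
2\cdot4^rmM\le n/2,\qquad r^2M\ge c\varphi,\qquad d'-2\sqrt d\le2rm\le d'.
\end{equation}
Then there are at most $n$ vertices. Also $rm=d/2-O(\sqrt d\log d)$ and $\varphi\le d^2$, so the number of simplex facets is at least $(c\varphi)^{d/2}e^{-O(\sqrt d\log^2d)}$. This proves the proposition.

\smallskip\noindent
\emph{Case 1:} $n\le16d^2$.\\
Take $r=1$, $m=\lfloor d'/2\rfloor$ and $M=\min\{m,\lfloor n/(8d)\rfloor\}$. Then $8mM\le n/2$. Since $\varphi\le\min\{n/d,4d\}$, we have $M\ge c\varphi$.

\smallskip\noindent
\emph{Case 2:} $n>16d^2$.\\
Put $r_0=\lfloor\log_4(n/d^2)\rfloor$. Then $2\le r_0\le d/2$ and $r_0d\ge c\varphi$. If $r_0\le\sqrt d$, take $r=r_0$ and $m=\lfloor d'/(2r)\rfloor$. Otherwise take $m=\lceil d'/(2r_0)\rceil\le d/r_0$ and $r=\lfloor d'/(2m)\rfloor$. In both situations $r_0/3\le r\le r_0$, and the last condition in \eqref{eq:parameters} holds. With $M=m$ we get
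\[
2\cdot4^rm^2\le2\cdot\frac n{d^2}\cdot\frac{d^2}4=\frac n2\qquad\text{and}\qquad r^2m\ge cr_0d\ge c\varphi .\qedhere
\]
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower}, together with Lemma~\ref{lem:seidel}, give our main result.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for all $d\ge2$, $d<n\le2^d$ and $\lfloor d/2\rfloor-1\le j\le d-1$,
\[
\bigl(c\,\varphi(d,n)\bigr)^{d/2}\le f_j(d,n)\le\bigl(C\varphi(d,n)\bigr)^{d/2}.
\]
The same bounds hold for the maximal total number of faces of a $d$-dimensional $0/1$-polytope with at most $n$ vertices.
\end{theorem}

When $n/d$ is small, the simulated coordinates are large enough to hold moment curves in place of polygons. This removes the exponential loss.

\begin{theorem}\label{thm:sharp}
If $d\to\infty$ and $d<n\le d^{1+o(1)}$, then
\[
f(d,n)=e^{-o(d)}f_{d-1}(\cC_d(n)).
\]
\end{theorem}

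\begin{proof}
Let $\psi(x)=(1+x)\log(1+x)-x\log x$. This function is increasing and concave on $[0,\infty)$ with $\psi(0)=0$, and hence subadditive. For integers $a\ge1$ and $b\ge0$ we have the standard estimate
\begin{equation}\label{eq:binomial}
(8a)^{-1/2}e^{a\psi(b/a)}\le\binom{a+b}a\le e^{a\psi(b/a)} .
\end{equation}
Put $x=2(n-d)/d$. Then $\psi(x)\le1+\log(1+x)=o(\log d)$. Since $a\psi(b/a)$ increases with $a$, \eqref{eq:ubt} gives $f_{d-1}(\cC_d(n))\le2e^{d\psi(x)/2}$. So it suffices to prove $\log f(d,n)\ge d\psi(x)/2-o(d)$.

Let $r\to\infty$ so slowly that $(2rn/d)^{2r}\le d^{1/5}$; in particular $r=O(\log d)$. Put
\[
s=2r,\qquad N=s+\Bigl\lfloor\frac{s(n-d-1)}d\Bigr\rfloor,\qquad m=\Bigl\lfloor\frac{d-d^{2/3}}s\Bigr\rfloor,\qquad R=\max\{d,N^{3s^2}\}.
\]
For large $d$ we have $N^s\le d^{1/5}\le m^{1/4}$. Also $\log R=O(\log^2d)$, so $d\ge sm+C_1\sqrt m\log R$.

Consider the vectors $w_t=(1,t,\dots,t^{s-1})$ with heights $t^s$, for $t\in[N]$. Let $I\subseteq[N]$ be a union of $r$ disjoint pairs of consecutive integers. There are $\binom{N-r}r$ such sets. Define $\alpha^\circ$ by the polynomial identity
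\[
t^s-\ip{w_t}{\alpha^\circ}=\prod_{\tau\in I}(t-\tau).
\]
The right side vanishes on $I$ and is at least $1$ on $[N]\setminus I$, and $\|\alpha^\circ\|_\infty\le(N+1)^s$. Now perturb the heights by at most $1/R$. By Cramer's rule the solution moves by at most $s!\,N^{s^2}/R$ in each coordinate. So each value $\ip{w_t}\alpha$ changes by at most $N^{s^2+2s}/R\le\frac1{16}$. Thus $\{w_t:t\in I\}$ is an $R$-stable basis.

We use this configuration for each $S\in\cS$ with $\min\{T_S,T'_S\}\ge m^{1/4}$. For the other $S$ we use the $s$ unit vectors with height $0$, which form one stable basis. Proposition~\ref{prop:transfer} yields a $d$-dimensional $0/1$-polytope with at most $d+1+m(N-s)\le n$ vertices.

Since $N-2r\ge rx-2$, the estimate \eqref{eq:binomial} and subadditivity give
\[
\log\binom{N-r}r\ge r\bigl(\psi(x)-\psi(2/r)\bigr)-\tfrac12\log(8r)=r\bigl(\psi(x)-o(1)\bigr).
\]
By Lemma~\ref{lem:bases}(iii), the moment curve is used $(1-O(1/\log d))\,d/(2r)$ times. As $\psi(x)=o(\log d)$, the logarithm of the number of facets is at least $d\psi(x)/2-o(d)$.
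\end{proof}

For $n=2d$ we have $e^{\psi(2)}=27/4$, which gives the value of $f(d,2d)$ stated in the introduction.

\begin{remark*}
Theorem~\ref{thm:main} leaves the constants open. In particular, at $n=2^d$ it is less precise than \cite{CF} and \cite{FKR}. We do not know whether Theorem~\ref{thm:sharp} extends to all $n=o(d^2)$. By Theorem~\ref{thm:main} it fails when $n/d^2\to\infty$. We have also not determined $f_j(d,n)$ for $j<\lfloor d/2\rfloor-1$, where the problem is related to the existence of neighborly $0/1$-polytopes with many vertices.
\end{remark*}

\section*{Appendix: Pairing in Boolean lattices}

Lemma~\ref{lem:bases} needs a pairing of large sets with small sets. Complementation would have the right sizes, but it reverses inclusion and so cannot preserve a monotone level function. We therefore reflect only the sizes of the parts of a set, and pay for each reflection by changing the previous part.

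\begin{lemma}\label{lem:pairing}
For every $k\ge0$ there are an involution $\iota$ of $2^{[k]}$ and a function $\lambda:2^{[k]}\to[L]$ with $L\le C2^{k/2}$ such that
\begin{compactenum}[\rm(i)]
\item $\lambda(U)<\lambda(S)$ whenever $U\subsetneq S$;
\item $\lambda(\iota S)=\lambda(S)$ for all $S$;
\item the average of $\bigl||S|+|\iota S|-k\bigr|$ over all $S\subseteq[k]$ is at most $C$.
\end{compactenum}
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Otherwise let $1=\kappa_0<\dots<\kappa_t=k$ be the sequence with $\kappa_{j-1}=\lfloor\kappa_j/2\rfloor$. Split $[k]$ into the parts $I_0=\{1\}$ and $I_j=[\kappa_j]\setminus[\kappa_{j-1}]$. Their sizes $k_j=\lceil\kappa_j/2\rceil$ satisfy
\begin{equation}\label{eq:sizes}
k_j\ge2^{j-1}\qquad\text{and}\qquad k_{j+1}\le2k_j+1 .
\end{equation}
For each $j$ and $s$, number the $s$-element subsets of $I_j$ from $1$ to $\binom{k_j}s$. Encode a set $S$ by the sizes $s_j=|S\cap I_j|$ and the numbers $i_j$ of the sets $S\cap I_j$. Give $S$ the label
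\[
(s_0,\ i_0+s_1,\ i_1+s_2,\ \dots,\ i_{t-1}+s_t),
\]
and let $\lambda(S)$ be the position of this label in the lexicographic order of all labels that occur. By \eqref{eq:sizes}, the number of labels is at most
\[
2\prod_{j<t}(2^{k_j}+k_{j+1})\le2\cdot2^{k/2}\prod_{j<t}(1+k_{j+1}2^{-k_j})\le C2^{k/2}.
\]

Suppose $U\subsetneq S$, and let $I_j$ be the first part on which the two sets differ. Then $s_j$ is smaller for $U$, while all earlier sizes and numbers agree. So the label of $U$ is smaller, which proves~(i).

Call $j\in[t]$ \emph{flexible} for $S$ if
\[
1\le i_{j-1}+2s_j-k_j\le\binom{k_{j-1}}{s_{j-1}}.
\]
To obtain $\iota S$, make the replacement
\[
(i_{j-1},s_j)\longmapsto(i_{j-1}+2s_j-k_j,\ k_j-s_j)
\]
for all flexible $j$ simultaneously. None of the numbers $\binom{k_j}{s_j}$ changes, so the result encodes a set. Applying a replacement twice restores the original pair. Hence $S$ and $\iota S$ have the same flexible indices, and $\iota$ is an involution. The sums $i_{j-1}+s_j$ and the entry $s_0$ are unchanged, which proves~(ii).

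A flexible part $I_j$ contributes exactly $k_j$ to $|S|+|\iota S|$. Therefore
\[
\bigl||S|+|\iota S|-k\bigr|\le1+\sum_{j\in[t]\text{ not flexible}}k_j .
\]
Given $s_{j-1}$ and $s_j$, at most $k_j$ values of $i_{j-1}$ make $j$ non-flexible. So for a uniformly random $S$ this happens with probability at most $(k_{j-1}+1)k_j2^{-k_{j-1}}$. The average in (iii) is thus at most $1+\sum_j(k_{j-1}+1)k_j^2\,2^{-k_{j-1}}$, which is bounded by \eqref{eq:sizes}.
\end{proof}

\end{document}
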